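\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{proof}{\medskip\noindent{\bf Proof.}}{\hfill\rule{.5em}{1em}\bigskip}
\newcommand{\step}[1]{\medskip\noindent{\em #1}\smallskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{\bf The left invariant metrics of non-negative curvature on $SO(4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Most known closed manifolds of non-negative sectional curvature are built from compact Lie groups by taking quotients and by gluing. These constructions start from a non-negatively curved left invariant metric on the group, and so does the construction of the metric on $S^2\times S^2$ which Brendle and Hung recently perturbed to positive curvature (\cite{BH}). The classification of all such left invariant metrics was posed as a problem by Ziller in the survey \cite{Z}.

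There are few ways to produce these metrics. A biinvariant metric may be shrunk along a subgroup by Cheeger's method (\cite{Ch}), and it may be stretched by a factor of at most $4/3$ along an abelian subalgebra (\cite{GZ}). Schwachh\"ofer showed that a subalgebra can be stretched only if its semi-simple part is an ideal (\cite{S}); for homogeneous spaces see \cite{ST}, \cite{KK}. The classification is known for $SO(3)$ and $U(2)$ (\cite{BFSTW}). For $SO(4)$, Huizenga and Tapp classified the metrics which have an eigenvector in one of the two simple ideals, and they conjectured that all others arise from Cheeger's method applied to the diagonal $S^3$ (\cite{HT}).

In this article we complete the classification for $SO(4)$, and with it for all compact Lie groups of dimension at most seven. The conjecture turns out to be false. There is exactly one further family of metrics. It depends on six parameters, and it is known in mechanics as Steklov's integrable case of the motion of a rigid body with a cavity filled with fluid (\cite{St}, see also \cite{Bo}).

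We write $\so(4)=\R^3\oplus\R^3$, with the cross product as the bracket of each summand and with the standard inner product $Q$. A left invariant metric is given by an inner product
\[
g=Q(S^{-1}\,\cdot\,,\,\cdot\,)
\]
with $S$ symmetric and positive definite. We call $S$ {\em diagonal} if it preserves the three planes $V_i$ spanned by $(e_i,0)$ and $(0,e_i)$. It is then given by three matrices
\[
S_i=\begin{pmatrix}a_i&b_i\\ b_i&c_i\end{pmatrix},\qquad i=1,2,3,
\]
and we distinguish the following types.
\begin{enumerate}
\item[(I)] {\em Products:} $b_1=b_2=b_3=0$.
\item[(II)] {\em Deformations along a maximal torus:} $S_1=S_2=\diag(\alpha,\beta)$, and $S_3$ is arbitrary.
\item[(III)] {\em Deformations along the diagonal $S^3$:} $a_i=\alpha+b_i$ and $c_i=\beta+b_i$, where $b_1b_2b_3>0$.
\item[(IV)] {\em Steklov metrics:}
\begin{equation}\label{steklov}
a_i=\alpha-\mu k_i^2,\qquad b_i=\lambda k_i+\mu k_i^{-1},\qquad c_i=\beta-\lambda k_i^{-2},
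\end{equation}
where the $k_i$ are positive and not all equal, $k_1k_2k_3=1$, and $b_1b_2b_3>0$.
\end{enumerate}

Throughout, $(i,j,l)$ is a cyclic permutation of $(1,2,3)$. For a real $2\times2$ matrix $\omega$, let $P,T,Z\in\R^2$ be the diagonals of the matrices $S_i\omega+\omega S_j$, $S_i\omega-\omega S_j$ and $S_i\omega S_j$, respectively. We define the quadratic form
\begin{equation}\label{F}
F_l(\omega):=\tfrac12\,P\cdot Z-\tfrac34\,Z\cdot S_l^{-1}Z+\tfrac14\,T\cdot S_lT+\gamma_l\det\omega,
\end{equation}
where $\gamma_l:=b_l(b_i^2+b_j^2)-b_ib_j(a_l+c_l)-b_l(a_i-a_j)(c_i-c_j)$.

\begin{thm}\label{main}
A left invariant metric on a Lie group with Lie algebra $\so(4)$ has non-negative sectional curvature if and only if, after an automorphism of $\so(4)$, the map $S$ is of type {\rm (I)}, {\rm (II)}, {\rm (III)} or {\rm (IV)} and the forms $F_1,F_2,F_3$ are positive semi-definite.
\end{thm}

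For type (I) the inequalities say that both factors are non-negatively curved. For type (II) one has $F_1=F_2=\frac14(\alpha^3\omega_{11}^2+\beta^3\omega_{22}^2)$ and $F_3=Z\cdot(S_1^{-1}-\frac34S_3^{-1})Z$, so they say that $S_3\ge\frac34S_1$. All the examples listed in \cite{HT} are of type (I), (II) or (III). Our second theorem determines for which values of the parameters other than $\alpha$ and $\beta$ the inequalities can be satisfied in the last two types, and it shows that type (IV) is new. Put
\[
n_l:=\begin{cases}
b_l(b_i^2+b_ib_j+b_j^2)-b_ib_j(b_i+b_j)&\text{for type (III)},\\[1mm]
\lambda^3k_l^{-1}(k_i^{-2}+k_j^{-2}-k_l^{-2})+3\lambda\mu\, b_l+\mu^3k_l(k_i^2+k_j^2-k_l^2)&\text{for type (IV)}.
\end{cases}
\]

\begin{thm}\label{existence}
Let $S$ be of type {\rm (III)} or {\rm (IV)}. If $g$ has non-negative sectional curvature, then $n_1,n_2,n_3>0$. Conversely, suppose that $n_1,n_2,n_3>0$. Then for all sufficiently large $\alpha$ and $\beta$ the metric $g$ has non-negative sectional curvature, and if it is of type {\rm (IV)}, it is not locally isometric to any metric of type {\rm (I)}, {\rm (II)} or {\rm (III)}.
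\end{thm}

For example, if $\lambda=0$ and $\mu=1$, the condition is that $k_1^2,k_2^2,k_3^2$ satisfy the strict triangle inequalities.

The new metrics can be carried over to larger groups. If $G$ is compact with a biinvariant metric and $\iota:S^3\times S^3\to G$ is a homomorphism, then the map $G\times(S^3\times S^3,g)\to G$, $(a,h)\mapsto a\,\iota(h)$, is a Riemannian submersion onto a left invariant metric, which is non-negatively curved if $g$ is. One can choose $\iota$ with finite kernel unless the semi-simple part of $\g$ is $0$, $\su(2)$ or $\su(3)$.

The classification also has the following consequences. Recall that a metric has strongly non-negative curvature if its curvature operator becomes positive semi-definite after adding a $4$-form (\cite{BM}).

\begin{cor}\label{cor}
A non-negatively curved left invariant metric on $SO(4)$ has strongly non-negative curvature, it has a two-parameter family of planes of zero curvature at each point, and the Euler equation of its geodesic flow is completely integrable.
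\end{cor}

Finally, a standard application of Bochner's theorem reduces Ziller's problem to semi-simple groups.

\begin{prop}\label{center}
Let $g$ be a left invariant metric on a compact connected Lie group $G$, and let $\fa$ be the $g$-orthogonal complement of $[\g,\g]$. Then $g$ has non-negative sectional curvature if and only if its restriction to the commutator subgroup does, $\fa$ is abelian, and $ad_v$ is $g$-skew for all $v\in\fa$.
\end{prop}

Thus Theorem \ref{main} and \cite{BFSTW} solve the problem whenever $\dim[\g,\g]\le6$, and in particular whenever $\dim G\le7$. It remains open for larger groups, the first of which is $SU(3)$.

The main point of the proof is that the curvature of a plane spanned by $S(x,0)$ and $S(0,y)$ contains a second derivative along the geodesic flow. We average it over the small oscillations about an equilibrium of maximal energy. The average is non-positive, and the case of equality yields the relations (\ref{steklov}).

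\section{Proof of Theorem \ref{main}}

For $X,Y\in\so(4)$ we put $\kappa(X,Y):=g(R(SX,SY)SY,SX)$, $U:=[SX,Y]$ and $W:=[X,SY]$. P\"uttmann's curvature formula (\cite{P}, see also \cite{HT}, \cite{Z}) states that
\begin{equation}\label{puttmann}
\begin{split}
\kappa(X,Y)={}&\tfrac12Q(U+W,[SX,SY])-\tfrac34Q(S^{-1}[SX,SY],[SX,SY])\\
&+\tfrac14Q(S(U-W),U-W)-Q(S[SX,X],[SY,Y]).
\end{split}
\end{equation}
The theorem follows from Lemmas \ref{diagonal}, \ref{singular} and \ref{regular} below.

\begin{lem}\label{diagonal}
Let $S$ be diagonal, and let $X_i,Y_i\in V_i=\R^2$ be the components of $X$ and $Y$. Then
\[
\kappa(X,Y)=F_1(\omega_1)+F_2(\omega_2)+F_3(\omega_3),\qquad\text{where }\ \omega_l:=X_iY_j^T-Y_iX_j^T.
\]
In particular, $g$ has non-negative sectional curvature if and only if $F_1,F_2,F_3\ge0$.
\end{lem}

\begin{proof}
The $V_l$-component of $[X,Y]$ is the diagonal of $\omega_l$. Hence the $V_l$-components of $U+W$ and $[SX,SY]$ are the vectors $P$ and $Z$ belonging to $\omega_l$. For $v,v'\in\R^2$ let $T(v,v')$ be the vector $T$ belonging to the matrix $vv'^T$. The $V_l$-components of $U-W$, $[SX,X]$ and $[SY,Y]$ are $T(X_i,Y_j)+T(Y_i,X_j)$, $T(X_i,X_j)$ and $T(Y_i,Y_j)$. Their contribution to the second line of (\ref{puttmann}) is therefore
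\[
\tfrac14\,T\cdot S_lT+\bigl(T(X_i,Y_j)\cdot S_lT(Y_i,X_j)-T(X_i,X_j)\cdot S_lT(Y_i,Y_j)\bigr),
\]
where $T=T(X_i,Y_j)-T(Y_i,X_j)$. The bracket is alternating in $X_i,Y_i$ and in $X_j,Y_j$, so it is a multiple of $\det(X_i,Y_i)\det(X_j,Y_j)=\det\omega_l$. For $X_i=X_j=(1,0)$ and $Y_i=Y_j=(0,1)$ it equals
\[
(-b_j,b_i)\cdot S_l(b_i,-b_j)-(a_i-a_j,0)\cdot S_l(0,c_i-c_j)=\gamma_l.
\]
This proves the formula. For $X,Y\in V_i\oplus V_j$ we have $\omega_i=\omega_j=0$ while $\omega_l$ is arbitrary, which gives the last assertion.
\end{proof}

Now let $S$ be arbitrary, and write $S(x,y)=(Ax+By,\,B^Tx+Cy)$ with $A$ and $C$ symmetric. Following \cite{HT}, we introduce $D:=[SX,SY]-S(U+W)$, which turns (\ref{puttmann}) into
\[
\kappa=\delta-\tfrac34Q(S^{-1}D,D),\qquad \delta:=-Q(D,U+W)-Q(SU,W)-Q(S[SX,X],[SY,Y]).
\]
We apply this to $X=(x,0)$ and $Y=(0,y)$. Then $U=(0,u)$, $W=(w,0)$ and $D=(D_1,D_2)$, where
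\begin{equation}\label{uw}
\begin{aligned}
w&=x\times By,&\qquad D_1&=Ax\times By-Aw-Bu,\\
u&=B^Tx\times y,& D_2&=B^Tx\times Cy-Cu-B^Tw,
\end{aligned}
\end{equation}
and
\begin{equation}\label{delta}
\delta(x,y)=-w\cdot D_1-u\cdot D_2-w\cdot Bu-(Ax\times x)\cdot B(Cy\times y).
\end{equation}
If $g$ has non-negative curvature, there is thus an $\varepsilon>0$ with
\begin{equation}\label{N}
\delta\ge\varepsilon\,(|D_1|^2+|D_2|^2)\qquad\text{for all }x,y\in\R^3.
\end{equation}
Note that $D_1$, $D_2$ and $\delta$ do not change if multiples of the identity are added to $A$ and $C$.

We shall need two other descriptions of $\delta$. First, consider the differential equation
\begin{equation}\label{flow}
\dot x=Ax\times x,\qquad \dot y=B^Tx\times y=u.
\end{equation}
Along its solutions $\dot u=B^T\dot x\times y+B^Tx\times u$, so that
\[
\tfrac12\tfrac{d^2}{dt^2}(y\cdot Cy)=u\cdot Cu-u\cdot(B^Tx\times Cy)-(Ax\times x)\cdot B(Cy\times y).
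\]
Comparing this with (\ref{uw}) and (\ref{delta}) gives
\begin{equation}\label{key}
\delta=-w\cdot D_1+\tfrac12\tfrac{d^2}{dt^2}(y\cdot Cy).
\end{equation}

Second, suppose that $S$ is diagonal and that $x,y$ lie in the span of $e_i$ and $e_j$. Put $p:=x_iy_j$ and $q:=x_jy_i$; every pair $(p,q)\in\R^2$ occurs. The four vectors in (\ref{uw}) are multiples of $e_l$, and if we denote their coefficients by the same letters, then
\begin{equation}\label{binary}
\begin{gathered}
\begin{aligned}
w&=b_jp-b_iq,&\qquad D_1&=(a_i-a_l)b_jp-(a_j-a_l)b_iq-b_lu,\\
u&=b_ip-b_jq,& D_2&=(c_j-c_l)b_ip-(c_i-c_l)b_jq-b_lw,
\end{aligned}\\
\delta=\delta_l(p,q):=-wD_1-uD_2-b_l\bigl(wu+(a_i-a_j)(c_i-c_j)pq\bigr).
\end{gathered}
\end{equation}
A comparison of the coefficients of $p^2$, $pq$ and $q^2$ shows that
\begin{equation}\label{euler}
\begin{split}
\tfrac12(p\,\partial_p-q\,\partial_q)\,\delta_l={}&-(b_jp+b_iq)D_1-(b_ip+b_jq)D_2\\
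&+b_ib_j\bigl((a_i-a_j-c_i+c_j)pq-b_l(p^2-q^2)\bigr).
\end{split}
\end{equation}

In what follows, a {\em rotation} is an automorphism of $\so(4)$ in $SO(3)\times SO(3)$.

\begin{lem}\label{singular}
If {\rm (\ref{N})} holds, then $\det B\ge0$. If moreover $\det B=0$, then after a rotation $S$ is of type {\rm (I)} or {\rm (II)}.
\end{lem}

\begin{proof}
After a rotation, $B=\diag(b_1,b_2,b_3)$. By (\ref{uw}) and (\ref{delta}),
\[
\delta=w\cdot(Aw-Ax\times By)+u\cdot(Cu-B^Tx\times Cy)+w\cdot Bu-(Ax\times x)\cdot B(Cy\times y).
\]
This is a quadratic form in each of $x$ and $y$. With the skew map $Kx:=x\times By$, the trace of the first term in $x$ is $\tr(K^TAK-K^TKA)=0$. In the same way, the second term has trace zero in $y$. The last term has trace zero in $x$ since $A$ is symmetric. The third term has the value $b_1b_2b_3$ at $(e_r,e_s)$ if $r\ne s$, and the value $0$ if $r=s$. Hence the trace of $\delta$ in both variables is $6\det B$, and so $\det B\ge0$.

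If $\det B=0$, then $\delta$ vanishes identically, and so do $D_1$ and $D_2$. If $B=0$, we diagonalize $A$ and $C$ and obtain type (I). Otherwise we may assume that $b_1=0\ne b_3$. Then $D_1(e_3,e_1)=-b_2b_3e_2$, so $b_2=0$. Now
\[
D_1(x,e_3)=b_3\bigl(Ax\times e_3-A(x\times e_3)\bigr),\qquad D_2(e_3,y)=b_3\bigl(e_3\times Cy-C(e_3\times y)\bigr).
\]
Thus $A$ and $C$ commute with all rotations about $e_3$, and $S$ is of type (II).
\end{proof}

\begin{lem}\label{regular}
If {\rm (\ref{N})} holds and $\det B>0$, then after a rotation $S$ is of type {\rm (III)} or {\rm (IV)}.
\end{lem}

\begin{proof}
The positivity of $S$ will not be used, so we are free to add multiples of the identity to $A$ and $C$. We may thus assume that $A$ is negative semi-definite with kernel $E\ne0$. The first step is a variant of an argument in \cite{HT}, and the use of an extremal eigenvector goes back to Wallach (\cite{W}).

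\step{Step 1. We may assume that $Ae_3=Ce_3=0$ and $Be_3=B^Te_3=be_3$ with $b>0$.}

For $x\in E$, the point $(x,B^Tx)$ is an equilibrium of (\ref{flow}) at which $D_1=-Aw$. By (\ref{key}) we have $\delta=w\cdot Aw\le0$ there. Hence $\delta=0$, $D_2=0$, and
\[
w=x\times BB^Tx\in E.
\]
We claim that $w=0$ for some unit vector $x\in E$. If $\dim E=1$, this follows from $w\perp x$. If $\dim E=3$, we take an eigenvector of $BB^T$. If $\dim E=2$, we choose $x\in E$ with $BB^Tx\in E$; then $w$ is orthogonal to $E$ and hence zero.

For this $x$ put $b:=|B^Tx|$ and $y:=B^Tx/b$. Then $By=bx$, and $D_2=0$ says that $y$ is an eigenvector of $C$. We subtract its eigenvalue from $C$ and rotate both $x$ and $y$ to $e_3$.

\medskip

In the next two steps, $A,B,C$ denote the restrictions to $\R^2=e_3^\perp$, and $J:=e_3\times\cdot$ on $\R^2$. Thus $A\le0$ and $\det B>0$. We expand at the equilibrium $(e_3,e_3)$ by putting $x=e_3+\xi$ and $y=e_3+\eta$ with $\xi,\eta\in\R^2$. The vectors in (\ref{uw}) vanish at the equilibrium, and we denote their linear parts by the same letters:
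\[
\begin{aligned}
w&=J(B\eta-b\xi),&\qquad D_1&=-bJA\xi-Aw-Bu,\\
u&=J(b\eta-B^T\xi),& D_2&=bJC\eta-Cu-B^Tw.
\end{aligned}
\]
The linearization of (\ref{flow}) is
\begin{equation}\label{linear}
\dot\xi=-JA\xi,\qquad\dot\eta=J(b\eta-B^T\xi)=u,
\end{equation}
and along its solutions $D_1=J\dot w-Aw$. By (\ref{key}) and (\ref{N}), the expansion of $\delta$ starts with the quadratic form
\begin{equation}\label{hessian}
h(\xi,\eta)=w\cdot Aw-w\cdot J\dot w+\tfrac12\tfrac{d^2}{dt^2}(\eta\cdot C\eta)\ \ge\ \varepsilon\,(|D_1|^2+|D_2|^2).
\end{equation}

\step{Step 2. There is a linear map $L:\R^2\to\R^2$ whose graph $\{\eta=L\xi\}$ is invariant under {\rm (\ref{linear})}, and $h$ vanishes on this graph.}

Let $\nu:=\sqrt{\det A}$, so that $(JA)^2=-\nu^2$. Suppose first that $\nu>0$, and consider a solution of (\ref{linear}) with $(\ddot\xi,\ddot\eta)=-\nu^2(\xi,\eta)$. Denote the mean over a period by $\langle\,\cdot\,\rangle$. Since $J^TA^{-1}J=\nu^{-2}A$ and $\langle\dot w\cdot A\dot w\rangle=\nu^2\langle w\cdot Aw\rangle$, we obtain
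\[
\langle D_1\cdot A^{-1}D_1\rangle=\langle\nu^{-2}\,\dot w\cdot A\dot w-2\,w\cdot J\dot w+w\cdot Aw\rangle=2\langle h\rangle.
\]
The left hand side is non-positive and $h\ge0$. Therefore
\begin{equation}\label{mean}
\text{if $\nu>0$, then $h$ vanishes along every solution with $(\ddot\xi,\ddot\eta)=-\nu^2(\xi,\eta)$.}
\end{equation}

This implies $\nu\ne b$. For otherwise (\ref{mean}) would apply to all solutions with $\xi=0$, and $D_2=0$ would give $b(JC-CJ)=B^TJB=(\det B)J$. This is impossible since $JC-CJ$ is symmetric.

The graph of $L$ is invariant if and only if $bJL+LJA=JB^T$. As $bJ$ and $-JA$ have the disjoint spectra $\{\pm ib\}$ and $\{\pm i\nu\}$, this linear equation has a solution $L$. Using $L^TJL=(\det L)J$, we deduce
\begin{equation}\label{BL}
B^T=bL+J^{-1}LJA,\qquad BL=bL^TL+(\det L)A.
\end{equation}
On the graph we have $w=M\xi$ with $M:=J(BL-b)$, and $\tr M=0$ because $BL$ is symmetric.

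If $A$ is invertible, then $h$ vanishes on the graph by (\ref{mean}). If $A=0$, the graph consists of equilibria, and $h$ vanishes on it by (\ref{hessian}). In the remaining case we may assume that $A=\diag(0,-a)$ with $a>0$. Then $(e_1,Le_1)$ is an equilibrium, so that $B^Te_1=bLe_1$ and $h=w\cdot Aw\le0$ there. It follows that $h(e_1,Le_1)=0$ and $Me_1=\sigma e_1$ for some $\sigma\in\R$. Moreover, $D_2=0$ gives $JCLe_1=\sigma Le_1$, whence $Le_1\cdot CLe_1=0$.

Now consider the solution $\xi=e_2-ate_1$, $\eta=L\xi$. Along it $\eta\cdot C\eta$ is an affine function of $t$. At $t=0$ we have $\dot w=-a\sigma e_1$, and $w\cdot e_2=-\sigma$ since $\tr M=0$. So (\ref{hessian}) gives $h(e_2,Le_2)=-2a\sigma^2\le0$. The positive semi-definite form $h$ thus vanishes on a basis of the graph, and hence on the graph.

\step{Step 3. After a rotation about $e_3$ in each factor, $L$ and $S$ are diagonal, and $L^TL-1$ and $A$ are linearly dependent.}

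On the graph we have $0=D_1=J(\dot w+JAw)=J(JAM-MJA)\xi$. So the traceless $2\times2$ matrices $M$ and $JA$ commute and hence are linearly dependent. By (\ref{BL}), the same is true of $L^TL-1$ and $A$. We rotate the first factor so that $A$ and $L^TL$ are both diagonal. Then $Le_1\perp Le_2$, and a rotation of the second factor gives $L=\diag(k_1,k_2)$. By (\ref{BL}), $B$ is now diagonal as well, with
\begin{equation}\label{b}
b_1=bk_1+k_2a_1,\qquad b_2=bk_2+k_1a_2.
\end{equation}
Finally, we return to the exact expressions (\ref{uw}) and (\ref{delta}). At $x=y=e_i$ we have $u=w=Ax\times x=0$ and so $\delta=0$. Hence $D_2=b_i\,e_i\times Ce_i=0$, and $C$ is diagonal.

\step{Step 4. After a further rotation, $S$ is of type {\rm (III)} or {\rm (IV)}.}

We have $a_3=c_3=0$ and $b_3=b$, and we put $k_3:=1$. In the notation of (\ref{binary}), Step 2 says that $\delta_2(k_1,1)=\delta_1(1,k_2)=0$. At these points $D_1$, $D_2$ and the gradient of $\delta_l$ vanish by (\ref{N}). So (\ref{euler}) yields
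\begin{equation}\label{c}
k_1(a_1-c_1)=b_2(1-k_1^2),\qquad k_2(a_2-c_2)=b_1(1-k_2^2).
\end{equation}
In particular, $d:=k_1k_2\ne0$.

Suppose that $k_1^2=k_2^2=1$. Then (\ref{b}) and (\ref{c}) give $c_i=a_i$ and $b_i=dk_i(a_i+db)$ for $i=1,2,3$. Applying $\diag(dk_1,dk_2,dk_3)\in SO(3)$ to the second factor, we obtain type (III).

Otherwise, Step 3 shows that $a_i=\mu(1-k_i^2)$ for some $\mu\in\R$. With $\lambda:=b-\mu d$, equations (\ref{b}) and (\ref{c}) become
\[
b_i=\lambda k_i+\mu d\,k_i^{-1},\qquad c_i=\lambda d\,(1-k_i^{-2}),\qquad i=1,2,3.
\]
Let $\tau$ be the real cube root of $d$. Replacing $(k_i,\lambda,\mu)$ by $(k_i/\tau,\,\tau\lambda,\,\tau^2\mu)$, we obtain (\ref{steklov}) with $k_1k_2k_3=1$. The diagonal matrix of the signs of the $k_i$ then lies in $SO(3)$, and applying it to the second factor makes all $k_i$ positive. This is type (IV).
\end{proof}

\section{Proof of Theorem \ref{existence}}

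Let $S$ be diagonal and $\omega=\begin{pmatrix}r&p\\-q&s\end{pmatrix}$. The diagonals of $S_i\omega$ and $\omega S_j$ are $v:=(a_ir-b_iq,\ b_ip+c_is)$ and $v':=(a_jr+b_jp,\ c_js-b_jq)$. With $N:=Z-S_lP$, definition (\ref{F}) reads
\[
F_l=-\tfrac34\,N\cdot S_l^{-1}N-N\cdot(v+v')-v\cdot S_lv'+\gamma_l(rs+pq).
\]
Let $w,u,D_1,D_2,\delta_l$ be the functions of $(p,q)$ in (\ref{binary}). Multiplying out, we find
\begin{equation}\label{Nvec}
\begin{aligned}
N_1&=D_1+\bigl(a_ia_j-a_l(a_i+a_j)\bigr)r+\bigl(b_ib_j-b_l(c_i+c_j)\bigr)s,\\
N_2&=D_2+\bigl(b_ib_j-b_l(a_i+a_j)\bigr)r+\bigl(c_ic_j-c_l(c_i+c_j)\bigr)s,
\end{aligned}
\end{equation}
and
\begin{equation}\label{expand}
\begin{split}
F_l={}&-\tfrac34\,N\cdot S_l^{-1}N+\delta_l+\bigl(E_1-(\tr A)D_1\bigr)r+\bigl(E_2-(\tr C)D_2\bigr)s\\
&+f(a)\,r^2+f(c)\,s^2+m\,rs.
\end{split}
\end{equation}
Here $A$ and $C$ are again the $3\times3$ blocks of $S$, and
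\begin{align*}
E_1&:=b_l\bigl((a_i-a_l)b_ip-(a_j-a_l)b_jq\bigr)-(a_i-a_l)(a_j-a_l)w-b_ib_ju,\\
E_2&:=b_l\bigl((c_j-c_l)b_jp-(c_i-c_l)b_iq\bigr)-(c_i-c_l)(c_j-c_l)u-b_ib_jw,\\
f(a)&:=a_l(a_i^2+a_ia_j+a_j^2)-a_ia_j(a_i+a_j),\\
m&:=b_l(b_i^2+b_j^2+a_ic_i+a_jc_j+2a_ic_j+2a_jc_i)-b_ib_j\tr S.
\end{align*}
From now on $S$ is of type (III) or (IV), and for type (III) we put $k_1=k_2=k_3:=1$. Note that $D_1,D_2,E_1,E_2$ and $\delta_l$ do not depend on $\alpha$ and $\beta$.

\begin{lem}\label{kernel}
The matrix $\omega_l^0:=\begin{pmatrix}0&k_j\\-k_i&0\end{pmatrix}$ lies in the kernel of the bilinear form associated with $F_l$, and $\delta_l=k_ln_l\,(k_ip-k_jq)^2$.
\end{lem}

\begin{proof}
By (\ref{Nvec}) and (\ref{expand}), the first assertion holds if $D_1,D_2,E_1,E_2$ and the gradient of $\delta_l$ vanish at $(p,q)=(k_j,k_i)$. Let $S$ be given by (\ref{steklov}) with $k_1k_2k_3=1$, and put $\Delta:=k_j^2-k_i^2$. At this point
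\[
w=\lambda\Delta,\qquad u=\mu k_l\Delta,\qquad pq=k_l^{-1},\qquad a_i-a_j=\mu\Delta,\qquad c_i-c_j=-\lambda k_l^2\Delta.
\]
Consequently,
\begin{align*}
D_1&=\mu(k_l^2-k_i^2)(\lambda k_j^2+\mu)-\mu(k_l^2-k_j^2)(\lambda k_i^2+\mu)-\mu\Delta(\lambda k_l^2+\mu)=0,\\
E_1&=\mu\Delta\bigl(b_l(\lambda k_l^{-1}+\mu k_l^3)-\lambda\mu(k_l^2-k_i^2)(k_l^2-k_j^2)-k_lb_ib_j\bigr)=0,
\end{align*}
where in the second line we used
\[
b_l(\lambda k_l^{-1}+\mu k_l^3)=\lambda^2+\lambda\mu(k_l^4+k_i^2k_j^2)+\mu^2k_l^2,\qquad
k_lb_ib_j=\lambda^2+\lambda\mu k_l^2(k_i^2+k_j^2)+\mu^2k_l^2.
\]
Exchanging the two ideals of $\so(4)$ exchanges $a$ with $c$ and $\lambda$ with $\mu$, inverts the $k_i$, and replaces $(p,q)$ by $(-q,-p)$. Hence $D_2=E_2=0$ as well. Now (\ref{binary}) gives $\delta_l=0$, and (\ref{euler}) gives $(p\,\partial_p-q\,\partial_q)\delta_l=0$. Since $\delta_l$ is homogeneous and $pq\ne0$, its gradient vanishes.

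Type (III) follows by continuity. Indeed, write $b_i=\ell+\theta_i$ with $\theta_1+\theta_2+\theta_3=0$, and take $k_i=e^{t\theta_i}$, $\lambda=\frac12(\ell+t^{-1})$ and $\mu=\frac12(\ell-t^{-1})$ in (\ref{steklov}). As $t\to0$, the entries $b_i$ and the differences $a_i-a_j$, $c_i-c_j$ converge to those of the given $S$.

In both cases, $\delta_l$ is therefore a multiple of $(k_ip-k_jq)^2$. Its coefficient of $p^2$ is
\[
b_1b_2b_3+b_j^2(a_l-a_i)+b_i^2(c_l-c_j).
\]
For type (III) this equals $n_l$. For type (IV) it equals
\[
k_i^2\bigl(\lambda^3(k_i^{-2}+k_j^{-2}-k_l^{-2})+3\lambda^2\mu k_l^2+3\lambda\mu^2+\mu^3k_l^2(k_i^2+k_j^2-k_l^2)\bigr)=k_i^2k_ln_l,
\]
which proves the second assertion.
\end{proof}

The theorem now follows in three steps.

\step{Step 1. If $g$ has non-negative curvature, then $n_l>0$.}

By (\ref{N}) and Lemma \ref{kernel} we have $n_l\ge0$. If $n_l=0$, then $\delta_l$, $D_1$ and $D_2$ vanish for all $(p,q)$. Evaluating (\ref{euler}) at $(1,0)$ then gives $b_1b_2b_3=0$, a contradiction.

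\step{Step 2. If $n_l>0$ and $\alpha,\beta$ are large, then $F_l$ is positive semi-definite with kernel $\R\,\omega_l^0$.}

By Lemma \ref{kernel} it suffices to show that $F_l$ is positive definite on the subspace $q=0$. Substitute $r=\alpha^{-3/2}r'$ and $s=\beta^{-3/2}s'$, and let $\min(\alpha,\beta)\to\infty$. With $\Lambda:=\diag(\alpha^{-1/2},\beta^{-1/2})$ we have $\Lambda S_l\Lambda\to1$, and $\Lambda N\to-(r',s')$ by (\ref{Nvec}). Moreover,
\[
\alpha^{-3}f(a)\to1,\qquad\beta^{-3}f(c)\to1,\qquad m=O(\alpha\beta),\qquad\tr A=O(\alpha),\qquad\tr C=O(\beta).
\]
By (\ref{expand}), the quadratic form $F_l$ in $(p,r',s')$ converges to the positive definite form
\[
k_i^2k_ln_l\,p^2+\tfrac14(r'^2+s'^2).
\]
This proves the claim. If all $n_l$ are positive, then $g$ has non-negative curvature by Lemma \ref{diagonal}.

\step{Step 3. If $S$ is of type {\rm (IV)}, all $n_l>0$, and $\alpha,\beta$ are large, then $g$ is not locally isometric to a metric of type {\rm (I)}, {\rm (II)} or {\rm (III)}.}

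We work on $G=S^3\times S^3$, where local isometries between left invariant metrics extend to global ones. Put $k:=\diag(k_1,k_2,k_3)$. By Step 2 and Lemma \ref{diagonal}, $\kappa(X,Y)=0$ if and only if $\omega_l\in\R\,\omega_l^0$ for all $l$. This forces $[X,Y]=0$, so a plane spanned by such $X,Y$ has a basis $(x,0)$, $(0,y)$, and the condition then says that $y$ is parallel to $kx$. Thus $\kappa$ vanishes precisely on the planes
\begin{equation}\label{planes}
\mathrm{span}\{(x,0),\,(0,kx)\},\qquad 0\ne x\in\R^3.
\end{equation}

Let $I$ be the identity component of the isometry group of $g$. Its isotropy group at $e$ is compact and connected, and we claim that it is a torus. Via $S$ it acts faithfully on $\so(4)$, preserving $Q(S\,\cdot,\cdot)$ and the family (\ref{planes}). Identify $\R^2\otimes\R^3=\R^3\oplus\R^3$ with $\so(4)$ by $(x,x')\mapsto(x,kx')$. The union of the planes (\ref{planes}) is then the set of decomposable tensors, whose group of linear automorphisms is $GL(2,\R)\otimes GL(3,\R)$. A non-trivial compact connected semi-simple subgroup of this group acts trivially on $\R^2$ and irreducibly on $\R^3$. If the isotropy group contained one, the invariant quadratic forms $A=\alpha-\mu k^2$ and $kCk=\beta k^2-\lambda$ on $\R^3$ would be proportional. As $k$ is not scalar, this means $\alpha\beta=\lambda\mu$, which fails for large $\alpha,\beta$. The claim follows.

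Hence $G$ acts transitively on the quotient of $I$ by a maximal torus. A maximal torus of $G$ has a fixed point on this quotient, so the quotient has dimension at most four. Thus $I$ has at most four roots, and its semi-simple part is the group $G$ of left translations. It follows that an isometry from $g$ to another left invariant metric normalizes the left translations, and so is an automorphism up to a translation.

For the types (I), (II) and (III), however, $\kappa((x,0),(0,x))=0$ for all $x$. For (I) and (II) this is because $\delta_l$, $D_1$ and $D_2$ in (\ref{binary}) vanish identically, and for (III) it follows from Lemma \ref{kernel}. If an automorphism carried such a metric to $g$, then by (\ref{planes}) there would be an $O\in SO(3)$ with $Ox$ parallel to $kx$ for all $x$. Then $k$ would be scalar, a contradiction. \hfill\rule{.5em}{1em}

\section{Proofs of Corollary \ref{cor} and Proposition \ref{center}}

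\noindent{\bf Proof of Corollary \ref{cor}.}
We may assume that $S$ is as in Theorem \ref{main}. The matrices $\omega_l$ in Lemma \ref{diagonal} depend linearly on $SX\wedge SY$. So $\sum F_l(\omega_l)$ is a positive semi-definite form on $\Lambda^2\so(4)$ which agrees with the curvature operator on decomposable elements, and hence differs from it by a $4$-form. The planes of zero curvature were exhibited in Step 3 above.

The Euler equation is the Hamiltonian system of $H(X)=\frac12Q(SX,X)$ for the bracket
\[
\{\varphi,\psi\}=\det(x,\nabla_x\varphi,\nabla_x\psi)+\det(y,\nabla_y\varphi,\nabla_y\psi).
\]
We need two commuting integrals which are independent on the generic orbits $S^2\times S^2$. For type (I) we take $x\cdot Ax$ and $y\cdot Cy$, replacing either by a linear function if its matrix is scalar. For type (II) we take $x_3$ and $y_3$. For type (III) we take $|x+y|^2$ and $\sum b_i(x_i+y_i)^2$, replacing the latter by $x_3+y_3$ if the $b_i$ are equal. For type (IV) we have $2H=\alpha|x|^2+\beta|y|^2+\mu H_1+\lambda H_2$ with Steklov's integrals
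\[
H_1=2\,x\cdot k^{-1}y-|kx|^2,\qquad H_2=2\,kx\cdot y-|k^{-1}y|^2.
\]
Since $\det k=1$,
\[
\tfrac14\{H_1,H_2\}=\det(x,\,k^{-1}y-k^2x,\,ky)+\det(y,\,k^{-1}x,\,kx-k^{-2}y)=0.
\]
They are independent on generic orbits because their terms of lowest order in $y$, namely $-|kx|^2$ and $2\,kx\cdot y$, are. \hfill\rule{.5em}{1em}

\bigskip

\noindent{\bf Proof of Proposition \ref{center}.}
For $v\in\fa$, the left invariant $1$-form $g(v,\cdot)$ is closed since it vanishes on $[\g,\g]$. Its divergence is constant and hence zero, so it is harmonic. If the curvature is non-negative, then $v$ is parallel by Bochner's theorem. In particular, $\fa$ is abelian and $v$ is a Killing field, that is, $ad_v$ is skew. Conversely, if $ad_v$ is skew, then $v$ is a Killing field with closed dual form, so it is again parallel. In either case, $(G,g)$ is locally the Riemannian product of the commutator subgroup and a Euclidean space, and the assertion follows. \hfill\rule{.5em}{1em}

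\begin{thebibliography}{BFSTW}

\bibitem[BM]{BM} R.G. Bettiol, R.A.E. Mendes, {\em Strongly nonnegative curvature}, Math. Ann. {\bf 368} (2017); arXiv:1511.07899.

\bibitem[Bo]{Bo} O.I. Bogoyavlensky, {\em Integrable Euler equations on $SO(4)$ and their physical applications}, Comm. Math. Phys. {\bf 93} (1984), 417--436.

\bibitem[BH]{BH} S. Brendle, P.-K. Hung, {\em A metric on $S^2\times S^2$ with positive sectional curvature}, arXiv:2608.19068 (2026).

\bibitem[BFSTW]{BFSTW} N. Brown, R. Finck, M. Spencer, K. Tapp, Z. Wu, {\em Invariant metrics with nonnegative curvature on compact Lie groups}, Canad. Math. Bull. {\bf 50} (2007), 24--34.

\bibitem[Ch]{Ch} J. Cheeger, {\em Some examples of manifolds of nonnegative curvature}, J. Diff. Geom. {\bf 8} (1973), 623--628.

\bibitem[GZ]{GZ} K. Grove, W. Ziller, {\em Curvature and symmetry of Milnor spheres}, Ann. of Math. {\bf 152} (2000), 331--367.

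\bibitem[HT]{HT} J. Huizenga, K. Tapp, {\em Invariant metrics with nonnegative curvature on $SO(4)$ and other Lie groups}, Michigan Math. J. {\bf 55} (2007), 609--630; arXiv:math/0702241.

\bibitem[KK]{KK} M.M. Kerr, A. Kollross, {\em Nonnegatively curved homogeneous metrics obtained by scaling fibers of submersions}, arXiv:1203.2371.

\bibitem[P]{P} T. P\"uttmann, {\em Optimal pinching constants of odd dimensional homogeneous spaces}, Invent. Math. {\bf 138} (1999), 631--684.

\bibitem[S]{S} L.J. Schwachh\"ofer, {\em A remark on left invariant metrics on compact Lie groups}, arXiv:0705.0985.

\bibitem[ST]{ST} L.J. Schwachh\"ofer, K. Tapp, {\em Homogeneous metrics with nonnegative curvature}, arXiv:0804.3729.

\bibitem[St]{St} V.A. Steklov, {\em Sur le mouvement d'un corps solide ayant une cavit\'e de forme ellipso\"\i dale remplie par un liquide incompressible et sur les variations des latitudes}, Ann. Fac. Sci. Toulouse (3) {\bf 1} (1909), 145--256.

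\bibitem[W]{W} N.R. Wallach, {\em Compact homogeneous Riemannian manifolds with strictly positive curvature}, Ann. of Math. {\bf 96} (1972), 277--295.

\bibitem[Z]{Z} W. Ziller, {\em Examples of Riemannian manifolds with non-negative sectional curvature}, Surveys in Differential Geometry {\bf 11} (2007), 63--102; arXiv:math/0701389.

\end{thebibliography}

\end{document}
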